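# Accessible points of the shift locus for meromorphic maps with two asymptotic values: non-recurrent, indifferent and generic parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang and Keen showed that three countable classes of boundary points of the shift locus are accessible from it. We prove accessibility for every boundary parameter whose free asymptotic value is non-recurrent, and for every parameter with an indifferent cycle. The accessible points contain a dense $G_\delta$ subset of the boundary, and they have Hausdorff dimension two near every boundary point. The main tool is a Yoccoz-type inequality for these maps of infinite degree.

## 1. Introduction

Fix $0<|\rho|<1$. For $\lambda\in\Lambda=\mathbb C\setminus\{0,\rho/2\}$ put
$$f_\lambda(z)=\frac{e^z-e^{-z}}{e^z/\lambda-e^{-z}/\mu},\qquad \frac1\lambda-\frac1\mu=\frac2\rho .$$
This map has no critical points, omits its asymptotic values $\lambda,\mu$, and fixes $0$ with multiplier $\rho$.

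The *shift locus* $\mathcal S\subset\Lambda$ is the set where both asymptotic values are attracted to $0$. Outside $\mathcal S$ exactly one of them is not attracted; we call it the *free value*. A *virtual center* is a parameter whose free value is a prepole. A *shell component* is a component of the set of parameters with a second attracting cycle. A point of $\partial\mathcal S$ is *accessible* if it is the limit of a curve $[0,1)\to\mathcal S$.

**Previous results.** Chen, Jiang and Keen [CJK1] proved accessibility for virtual centers, parabolic parameters, and parameters whose free value lands on a repelling cycle. These form a countable set. To my knowledge this is the best known result for the family, apart from the general fact that almost every point for harmonic measure is accessible.

The same authors described the global structure of $\Lambda$ [CJK2] and proved transversality at virtual centers [CJK2, CJK3]. Fagella and Keen [FK] described the shell components. Astorg, Benini and Fagella [ABF] proved that the locus where $\lambda$ is free is a universal model for bifurcations of asymptotic values. For $\rho=1/8$, in the coordinate $\mu/\lambda$, they call it the *Tandelbrot set*.

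**New results.** The free value $v$ is *recurrent* if its orbit is infinite and accumulates at $v$.

**Theorem A.**

(a) Every $\lambda\in\partial\mathcal S$ whose free value is not recurrent is accessible.

(b) Every $\lambda$ for which $f_\lambda$ has an indifferent cycle (parabolic, Siegel or Cremer) lies in $\partial\mathcal S$ and is accessible.

Theorem A contains the main theorem of [CJK1], which we do not use. Part (a) allows unbounded orbits, and part (b) needs no arithmetic condition.

**Corollary B.** Every boundary point in $\Lambda$ of every shell component is accessible from $\mathcal S$. So is every point of $\partial\mathcal S$ whose free value has an orbit that is bounded or tends to infinity.

**Theorem C.**

(a) There is a dense $G_\delta$ subset of $\partial\mathcal S$, containing all Siegel and Cremer parameters, each point of which is accessible and has arbitrarily small connected neighborhoods in $\Lambda\setminus\mathcal S$.

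(b) In every open set meeting $\partial\mathcal S$, the accessible points have Hausdorff dimension $2$. In particular, the boundary of the Tandelbrot set has Hausdorff dimension $2$.

We do not prove that every boundary point is accessible. The possible exceptions form a meagre set of recurrent parameters without indifferent cycles.

**Sources of the methods.** We build curves by pulling back and adding short links, following Benini–Lyubich [BL]; see also Przytycki [Pr]. The length–area argument on a torus is that of Pommerenke, Levin and Yoccoz [H]. Lemma 6.1 adapts the Shishikura–Tan proof [ST] of Mañé's theorem; see [Be] for exponential maps. The transfer of dimension to parameter space is Shishikura's [Sh], and return maps near virtual centers are also used in [ABF]. The main new steps are Lemma 3.2, which gives short links with no control on the free orbit, and its quantitative use in Theorem 4.1.

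**Notation.** $D(x,r)$ is a round disc and $kD(x,r)=D(x,kr)$. Hyperbolic metrics have curvature $-1$.

## 2. An additive normal form

Put $u=1/z$, $a=1/\lambda$ and $b=1/\mu=a-2/\rho$. Then $f_\lambda$ becomes
$$F_a(u)=a+G(u),\qquad G(u)=\frac{2/\rho}{e^{2/u}-1}.$$
We allow all $a\in\mathbb C$ and often drop the subscript. The map $F:\hat{\mathbb C}\setminus\{0\}\to\hat{\mathbb C}\setminus\{a,b\}$ is a universal covering, $F(u)=u/\rho+O(1)$ at $\infty$, and
$$\frac{F(u)-b}{F(u)-a}=e^{2z},\qquad F'(u)=\frac{\rho\,(F(u)-a)(F(u)-b)}{u^2}.\tag{2.1}$$

Let $A=A_a$ be the basin of $\infty$ and let $K=\hat{\mathbb C}\setminus A$, so $0\in K$. The set $\{(a,u):u\in A_a\}$ is open. Hence
$$\mathcal M=\{a:a\notin A_a\},\qquad \mathcal M'=\{a:b\notin A_a\}$$
are closed. They are disjoint, and the complement of their union is $\mathcal S$. Conjugation by $u\mapsto-u$ interchanges them, so it suffices to treat $\mathcal M\setminus\{0\}$.

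We use the following known facts [CJK2, Ber].

* The sets $\mathcal S$ and $\mathcal M$ are connected and have nonempty interior. Maps in $\mathcal S$ have no non-repelling cycle other than $\infty$.
* The Julia set is $\partial A$. For $a\in\mathcal M$ the basin $A$ is a simply connected domain, so $K$ is a continuum.
* Every Fatou component is eventually mapped into an attracting basin, a parabolic basin or a Siegel disc.

Let $\mathcal V_p$ be the set of $a$ such that $F_a^m(a)=0$ or $F_a^m(b)=0$ for some $0\le m<p$.

**Lemma 2.1.**

(i) $\mathcal V_p$ is closed and countable.

(ii) Suppose $a_n\to a\notin\mathcal V_p$ and the $F_{a_n}$ have $p$-cycles in $\mathbb C$ with bounded multipliers. Then a subsequence of these cycles converges to a cycle of $F_a$ in $\mathbb C$.

(iii) For $|\nu|=1$, only countably many $a$ are such that $F_a^p$ has a fixed point of multiplier $\nu$.

(iv) Every virtual center lies in $\partial\mathcal S$ and is accessible.

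*Proof.* (i) If $\mathcal V_m$ is closed and countable, its complement is connected. There $F_a^m(a)$ and $F_a^m(b)$ are meromorphic in $a$. They do not vanish on $\mathcal S$, so their zeros are isolated. Now use induction.

(ii) The cycles are uniformly bounded, so we must show that they stay away from $0$. By (2.1), the multiplier of a cycle $(u_i)$ is $\prod\rho(u_i-a)(u_i-b)/u_i^2$. If some $u_i\to0$, then along a subsequence some $u_j$ tends to $a$ or $b$. Since $a\notin\mathcal V_p$, the points $u_j,\dots,u_{j+p-1}$ then all have nonzero limits, a contradiction.

(iii) By the proof of (ii), the analytic set
$$\{(a,u):a\notin\mathcal V_p,\ F_a^p(u)=u,\ (F_a^p)'(u)=\nu\}$$
projects properly to $\mathbb C\setminus\mathcal V_p$. Its image is analytic and misses $\mathcal S$, so it is discrete.

(iv) Let $F_{a_0}^m(a_0)=0$. By (i), $F_a^m(a)$ is nonconstant near $a_0$. So there is a curve $a(r)\to a_0$, as $r\downarrow0$, on which $F_a^m(a)=-r$. Along it, $F_a^{m+1}(a)\to a_0-2/\rho\in A_{a_0}$. Thus $a(r)\in\mathcal S$ for small $r$. ∎

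## 3. Short links

Fix a compact set $\mathcal K\subset\mathcal M\setminus\{0\}$ and let $a\in\mathcal K$. In this section the constants $C$ depend only on $\rho$ and $\mathcal K$.

Let $\sigma(u)|du|$ be the hyperbolic metric of $A$. The *depth* $d(u)$ is the hyperbolic distance from $u$ to $\infty$. The sets $E_t=\{d\le t\}$ are compact in $A$, and $F(E_t)\subset E_t$ by the Schwarz lemma.

Choose $R>1$ so large that, for all $a\in\mathcal K$:

* $|F(u)|\ge|\rho|^{-1/2}|u|$ for $|u|\ge R$;
* the set $\{u:\operatorname{Re}z<1-R\}$ lies in $A$;
* the closed disc $\Delta=\{|u-b|\le e^{-2R}|u-a|\}$ lies in $D(0,R)$.

Put $\Pi=F^{-1}(\Delta)=\{u:\operatorname{Re}z\le-R\}$.

Depth is locally bounded in $(a,u)$, because compact subsets of the basin persist under perturbation. Comparing with the half-plane $\operatorname{Re}z<1-R$, we get
$$d\le C\ \text{ on }\Delta\cup\{|u|\ge R\},\qquad d(u)\le2\log(2+|z|)+C\ \text{ on }\Pi.\tag{3.1}$$
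Since $K$ is a continuum containing $0$ and $a$, Koebe's theorem gives
$$\sigma(u)\ge\frac1{C\operatorname{dist}(u,K)}\qquad(u\in A,\ |u|\le2R).\tag{3.2}$$

**Lemma 3.1.** Let $t\ge2$ and $F(u)\in E_t$. There is a path from $u$ to $\Pi$ in $F^{-1}(E_{t+C})$ whose hyperbolic length is at most $t+C$ and whose Euclidean length in the coordinate $z$ is at most $Ct$. Consequently,
$$d(u)\le t+2\log(t+|u|^{-1})+C.\tag{3.3}$$

*Proof.* We may assume $u\notin\Pi$. Follow the geodesic from $F(u)$ to $b$ until it first meets $\Delta$. Identify $A$ with the unit disc so that $b$ becomes $0$. By (3.2), the arc is a radial segment with radii in an interval $[r_0,r]$, where $r_0\ge1/C$. Its hyperbolic length in $A\setminus\{b\}$ is
$$\log\frac{\log(1/r_0)}{\log(1/r)}\le\log\frac1{1-r}+C\le t+C .$$
Lift it from $u$ by the covering $F:A\to A\setminus\{b\}$. The lift has the same hyperbolic length, stays in $\operatorname{Re}z\ge-R$, and ends in $\Pi$.

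On the continuum $K$, the function $|u-b|/|u-a|$ takes every value in $[|b/a|,\infty)$. By (2.1), each vertical line in $\operatorname{Re}z\ge\frac12\log|b/a|$ therefore contains a coset of $\pi i\mathbb Z$ outside the basin. So every point with $\operatorname{Re}z\ge-R$ is within distance $C$ of the complement of the basin in the $z$-plane. By Koebe's theorem, the hyperbolic metric there is at least $|dz|/C$. This bounds the $z$-length, and (3.3) follows from (3.1). ∎

**Lemma 3.2.** There is $T_0$, depending only on $\rho$ and $\mathcal K$, with the following property. For $a\in\mathcal K$ and $T\ge T_0$ there is $t\in[T,2T]$ such that each $u\in F^{-1}(E_t)$ is joined to $E_t$ by a path, called its *link*, which

1. lies in $F^{-1}(E_{2t})$;
2. has Euclidean diameter at most $T^{-1/3}$ in the coordinate $u$;
3. has hyperbolic length at most $5\log T$ if $|u|\ge T^{-2}$.

*Proof.* Put $\ell=5\log T$. The set $\{d\ge1\}$ lies in $D(0,3R)$. By the pigeonhole principle there is $t\in[T,2T]$ such that the band
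$$B=\{t-1\le d\le t+\ell+1\}$$
has Euclidean area at most $C\ell/T$.

For $u\in E_t$ take the constant path. Now let $u\notin E_t$.

Suppose $|u|\ge T^{-2}$. By (3.3), $d(u)\le t+\ell$. Let $\gamma$ be the geodesic from $u$ towards $\infty$, stopped at $E_t$ and parametrized by hyperbolic length. The mean value inequality for a Riemann map bounds $\sigma(w)^{-2}$ by a constant times the Euclidean area of the hyperbolic unit ball about $w$. The unit balls about the points $\gamma(r)$ lie in $B$. Each point of $B$ belongs to them for a set of $r$ of measure at most $2$. By Cauchy–Schwarz,
$$\Big(\int\frac{dr}{\sigma(\gamma(r))}\Big)^2\le\ell\int\frac{dr}{\sigma(\gamma(r))^2}\le C\ell\operatorname{area}B\le\frac{C\ell^2}{T}\le T^{-2/3}.$$
Also $\gamma\subset E_{2t}\subset F^{-1}(E_{2t})$.

Suppose instead that $|z|>T^2$. The path of Lemma 3.1 stays in $|z|\ge T^2-CT\ge2T$. Continue it within $\Pi\cap\{|z|\ge2T\}$ to the point $z=-2T$, which lies in $E_t$ by (3.1). The whole path lies in $|u|\le1/(2T)$, and its image lies in $E_{t+C}\subset E_{2t}$. ∎

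## 4. A Yoccoz inequality

Let $a\in\mathcal M\setminus\{0\}$, and let $x$ be a repelling fixed point of $F^p$. Write its multiplier as $\nu=e^L$, and put $s=\operatorname{Re}L>0$. Let $\chi$ be the linearizing coordinate, with $\chi(x)=0$ and $\chi'(x)=1$. Define
$$\tilde A=\{\xi\in\mathbb C:\chi^{-1}(\nu^{-n}\xi)\in A\text{ for all large }n\},\qquad \hat A=\exp^{-1}(\tilde A).$$
As $A$ is completely invariant, $\hat A$ is open and invariant under the lattice $\mathbb L=L\mathbb Z+2\pi i\mathbb Z$.

A small Jordan curve in $A$ surrounds no point of the continuum $K$. Hence the components of $\tilde A$ are simply connected subdomains of $\mathbb C^*$. Each component $V$ of $\hat A$ is therefore simply connected, and its stabilizer in $\mathbb L$ meets $2\pi i\mathbb Z$ trivially.

If this stabilizer is nontrivial, it is generated by some
$$\omega=qL-2\pi im,\qquad q\ge1,$$
and we call $\tau=m/q$ the *rotation number* of $(a,x,L)$. It does not depend on $V$, because two translation-periodic curves with non-parallel periods intersect.

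The rotation number is stable. Indeed, a compact neighborhood of a path in $\hat A$ from $v$ to $v+\omega$ remains in $\hat A$ when $(a,x,L)$ is perturbed. So nearby triples with $a\in\mathcal M$ have the same rotation number.

**Theorem 4.1.** Given $\mathcal K$ as in §3, $p\ge1$ and $0<c<1$, there are $s_0,C>0$ with the following property. Suppose $a\in\mathcal K$, the orbit of $x$ lies in $\{|u|\ge c\}$, and $0<s\le s_0$. Then the rotation number $\tau$ exists. If $q$ is its denominator in lowest terms, then
$$|L-2\pi i\tau|^2\le\frac{C\,s\log(1/s)}{q}.\tag{4.1}$$

*Proof.* Constants may now also depend on $p$ and $c$, and $s$ is assumed small. Put $x_i=F^i(x)$, extended periodically to $i\in\mathbb Z$, and put $\varepsilon=s^4$.

*Step 1: contracting discs.* The $x_i$ lie in a fixed compact set $\{c\le|u|\le R,\ |G(u)|\le C\}$, near which $G$ is holomorphic with $G'\ne0$. So the inverse branch $g_i$ of $F$ sending $x_{i+1}$ to $x_i$ is defined on $D(x_{i+1},1/C)$, with $1/C\le|g_i'|\le C$ and $|g_i''|\le C$.

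For $i\ge0$ put $r_i=s^2e^{-is/p}|(F^i)'(x)|$. This sequence is $p$-periodic and comparable to $s^2$. Extend it periodically and set $D_i=D(x_i,r_i)$. Since $|g_i'(x_{i+1})|r_{i+1}=e^{-s/p}r_i$, we have
$$g_i(kD_{i+1})\subset\Big(1-\frac s{2p}\Big)kD_i\qquad(k=1,2).$$
In particular, the $\varepsilon$-neighborhood of $g_i(D_{i+1})$ is compactly contained in $D_i$. Using $g=g_0\circ\dots\circ g_{p-1}$, the coordinate $\chi$ extends to $2D_0$.

*Step 2: $D(x,\varepsilon)$ contains a point of depth at most $Cs^{-4}$.* Put
$$N=p\lceil s^{-2}\rceil,\qquad \eta=(c/4R)^{4N},\qquad Z=\{|u|\ge R\}\cup\{-\eta\},$$
and let $B_k=D\big(x,\varepsilon(1-\frac k{2N})\big)$ for $0\le k\le N$.

Suppose $k<N$ and $F^k$ is defined on $B_k$ and omits $Z$ there. Then $\log(2R/|F^k+\eta|)$ is positive and harmonic on $B_k$, and is at most $\log(4R/c)$ at $x$. By Harnack's inequality it is at most $4N\log(4R/c)$ on $B_{k+1}$. Hence $|F^k|\ge2R\eta-\eta\ge\eta$ on $B_{k+1}$, and $F^{k+1}$ is defined there.

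If $F^N$ were defined on $B_N$ and omitted $Z$, Cauchy's estimate would give $e^{1/s}\le|(F^N)'(x)|\le2R/\varepsilon$, which is false. So there are $n\le N$ and $w_0\in B_n$ with $F^n(w_0)\in Z$ and $|F^k(w_0)|\ge\eta$ for all $k<n$.

By (3.1), points of $Z$ have depth at most $CN$. By (3.3), each backward step along this orbit adds at most $CN$ to the depth bound, as long as that bound is below $1/\eta$. Since $1/\eta$ grows exponentially in $N$, induction gives $d(w_0)\le CN^2\le Cs^{-4}$.

*Step 3: a path that closes up.* Apply Lemma 3.2 with $T=s^{-12}$. Then $w_0\in E_t\cap D_0$, and links have diameter at most $\varepsilon$. For $i=-1,-2,\dots$ let $w_i\in E_t$ be the endpoint of the link of $g_i(w_{i+1})$. By Step 1 this link lies in $D_i$. Since $|u|\ge c/2$ on $D_i$, its hyperbolic length is at most $60\log(1/s)$.

As $E_t$ is compact, there are multiples $k<k'=k+np\le0$ of $p$ such that the segment $[w_{k'},w_k]$ lies in $A\cap D_0$ and has hyperbolic length at most $1$. Follow this segment. Then, for $i=k,\dots,k'-1$, follow the image under $g_k\circ\dots\circ g_{i-1}$ of the reversed link from $w_i$ to $g_i(w_{i+1})$. This gives a path $\gamma$ in $A\cap D_0$ from $w_{k'}$ to $g^n(w_{k'})$.

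For $u\in A\cap D_i$, the disc $D(u,\operatorname{dist}(u,K))$ lies in $A\cap2D_i$, because $x_i\in K$. The map $\chi\circ g_k\circ\dots\circ g_{i-1}$ sends this disc into $\tilde A$. By the Schwarz lemma and (3.2), the pullback of the hyperbolic metric of $\tilde A$ is at most $C\sigma$ on $A\cap D_i$. So $\chi(\gamma)$ has hyperbolic length at most $Cn\log(1/s)$ in $\tilde A$.

*Step 4: length and area.* Lift $\chi(\gamma)$ to a component $V$ of $\hat A$. Its endpoints differ by an element of $nL+2\pi i\mathbb Z$. Thus $V$ has a nontrivial stabilizer, generated by some $\omega=q'L-2\pi im$, and the endpoints differ by $(n/q')\omega$.

The annulus $V/\omega\mathbb Z$ embeds in the torus $\mathbb C/\mathbb L$, which has area $2\pi s$. Its essential closed curves have Euclidean length at least $|\omega|$, so their extremal length is at least $|\omega|^2/(2\pi s)$. Its core geodesic therefore has hyperbolic length at least $|\omega|^2/(2s)$. Hence
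$$\frac n{q'}\cdot\frac{|\omega|^2}{2s}\le Cn\log(1/s).$$
Since $\omega=q'(L-2\pi i\tau)$ and $q'\ge q$, this gives (4.1). ∎

## 5. Indifferent parameters

**Proof of Theorem A(b).** Let $a_0\in\mathcal M\setminus\{0\}$, and let $x$ be a fixed point of $F_{a_0}^p$ with multiplier $e^{iy_0}$, $y_0\in\mathbb R$. Parametrize a branch of the analytic curve $\{F_a^p(u)=u\}$ at $(a_0,x)$ by a local coordinate $\zeta$. On this branch $a$ is nonconstant. By Lemma 2.1(iii), so is the multiplier $e^L$. We may therefore assume $L=iy_0+\zeta^k$ with $k\ge1$.

Choose a branch of the $k$-th root. We obtain a parameter $a(L)$ and a repelling point with multiplier $e^L$, depending continuously on $L$ in a small rectangle
$$Q=\{L=s+iy:0<s\le s_1,\ |y-y_0|\le h\},$$
with $a(L)\to a_0$ as $L\to iy_0$.

The set $Y=\{L\in Q:a(L)\in\mathcal M\}$ is closed in $Q$, and $a(Q\setminus Y)\subset\mathcal S$. Theorem 4.1 gives a locally constant function $\tau:Y\to\mathbb Q$ with
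$$|y-2\pi\tau|\le\beta(s):=\sqrt{Cs\log(1/s)},\qquad \frac{s}{\log(1/s)}\le\frac Cq.\tag{5.1}$$
Decrease $s_1$ so that $\beta$ is increasing and $2\beta<h$ on $(0,s_1]$. Define subsets of $Q$ by
$$Y^+=\{L\in Y:2\pi\tau>y_0\}\cup\{y\ge y_0+2\beta(s)\},$$
$$Y^-=\{L\in Y:2\pi\tau\le y_0\}\cup\{y\le y_0-2\beta(s)\}.$$
They are closed in $Q$ because $\tau$ is locally constant, and they are disjoint by (5.1).

Take a smooth function $\phi$ on $Q$ equal to $\pm1$ on $Y^\pm$. Choose a value in $(-1,1)$ that is regular for $\phi$ and for its restriction to the side $s=s_1$. The level set is a properly embedded one-manifold in $Q$ with an odd number of boundary points. So one of its components is a half-open arc along which $s\to0$. This arc misses $Y$ and satisfies $|y-y_0|<2\beta(s)$, so it tends to $iy_0$. Its image is a curve in $\mathcal S$ tending to $a_0$. ∎

Call a Jordan domain in the parameter plane *good* if the intersection of its boundary with $\mathcal S$ has finitely many components.

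**Proposition 5.1.** A parameter $a_0\in\mathcal M\setminus\{0\}$ with an irrationally indifferent cycle lies in good domains of arbitrarily small diameter.

*Proof.* Keep the notation above. Since the multiplier is not $1$, the variable $\zeta$ is a local coordinate on the parameter plane.

Fix a small $s_2<s_1$. As $y_0/2\pi$ is irrational, nearby rationals have large denominators. By (5.1) we can choose $0<\delta<s_2$ so that $s<s_2/2$ at every point of $Y$ with $|2\pi\tau-y_0|\le\delta$. Then the sets
$$\{L\in Y:|2\pi\tau-y_0|\le\delta\}\cup\{s\le s_2/2,\ |y-y_0|\le\delta-2\beta(s)\},$$
$$\{L\in Y:|2\pi\tau-y_0|>\delta\}\cup\{s\ge s_2\}\cup\{|y-y_0|\ge\delta+2\beta(s)\}$$
are disjoint and closed in $Q$.

Separate them as before by a regular level set, chosen transverse to the line $y=y_0$. It crosses this line a finite, odd number of times. It accumulates on the imaginary axis only at $i(y_0\pm\delta)$. A component with an odd number of crossings is therefore an open arc in $Q\setminus Y$ joining these two points. Its diameter tends to $0$ with $s_2$.

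Do this for each of the $k$ branches of the root, with the same $\delta$. In the $\zeta$-plane, join the resulting arcs by the $k$ lifts of the semicircle $\{|L-iy_0|=\delta,\ s\le0\}$. These lifts lie in $\mathcal M$, since the cycle is non-repelling there. We obtain a small Jordan curve around $a_0$ that meets $\mathcal S$ in $k$ arcs. ∎

## 6. Non-recurrent parameters

Let $a_0\in\partial\mathcal M\setminus\{0\}$ be non-recurrent, and write $F=F_{a_0}$. By Lemma 2.1(iv) and Theorem A(b), we may assume that all $x_n=F^n(a_0)$ are defined and that $F$ has no indifferent cycle. There is no second attracting cycle, because it would persist under perturbation. Hence $a_0$ lies in the Julia set $\partial A$.

Put $X=\overline{\{x_n:n\ge1\}}$ and $X'=X\cup\{a_0\}$. Then $a_0\notin X$ and $F(X'\setminus\{0\})\subset X$. The set $X$ may contain the essential singularity $0$. We use §3 with $\mathcal K=\{a_0\}$.

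**Lemma 6.1.** There are $r,C>0$ and $0<\theta<1$ such that, for all $n,k\ge0$, the branch of $F^{-k}$ sending $x_{n+k}$ to $x_n$ maps $D(x_{n+k},r)$ univalently into $D(0,R)$, and $|(F^k)'(x_n)|\ge\theta^{-k}/C$.

*Proof.* Choose $y\in A$ near $a_0$. Let $\Omega$ be $D(0,R)$ with the forward orbits of $b$ and $y$ removed, including $b$ and $y$ themselves. Only finitely many points are removed, $X'\subset\Omega$, and $F^{-1}(\Omega)\subset\Omega$. If $y$ is close enough to $a_0$, comparison with $D(y,2R)\setminus\{y\}$ gives
$$\operatorname{dist}_\Omega(a_0,X)>16\tag{6.1}$$
in the hyperbolic metric. Call a round disc $D$ *admissible* if $2D\subset\Omega$.

*Claim.* If $D$ is admissible and a component $V$ of $F^{-n}(D)$ meets $X'$, then $F^n:V\to D$ is a conformal isomorphism and $\operatorname{diam}_\Omega V\le8$.

Let $D$ have radius $r'$. For $n=0$ the Claim holds because the hyperbolic density of $\Omega$ is at most $4/r'$ on $D$.

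Assume the Claim for all $k<n$ and all admissible discs. For $k<n$ let $V_k$ be the component of $F^{-k}(D)$ containing $F^{n-k}(V)$. It meets $X$, so it is simply connected, has diameter at most $8$, and misses $a_0$ and $b$. Hence $F^n:V\to D$ is an isomorphism. Let $g$ be its inverse.

For $w\in D$, the disc $D'=D(w,r'/2)$ is admissible. Let $W_k$ be the component of $F^{-k}(D')$ containing $F^{n-k}(g(w))$. For $k<n$ it meets $V_k$. If it contained $a_0$, the induction hypothesis would give $\operatorname{diam}_\Omega W_k\le8$, contradicting (6.1). So none of these $W_k$ contains a singular value, and $g$ extends to a map $D'\to\Omega$. By the Schwarz lemma, $g'(w)$ has hyperbolic norm at most $4/r'$. Integrating along segments in $D$ proves the Claim.

Choose $r$ so that $D(x,r)$ is admissible for all $x\in X'$. This gives the branches, and Cauchy's estimate gives $|(F^k)'(x_n)|\ge r/R$.

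Moreover, $|(F^k)'(x_n)|\to\infty$ as $k\to\infty$, uniformly in $n$. Otherwise Koebe's theorem would give a disc about a point of $X'$ on which infinitely many iterates are bounded by $R$. That is impossible, since such a disc meets $A$. The exponential bound now follows from the chain rule. ∎

**Proof of Theorem A(a).**

*Step 1: contracting discs.* Let $g_n$ be the branch of $F^{-1}$ sending $x_{n+1}$ to $x_n$, and put
$$\alpha_n=\sup_{k\ge0}\theta^{-k}|(F^k)'(x_n)|^{-1}\in[1,C].$$
Then $|g_n'(x_{n+1})|\le\theta\alpha_n/\alpha_{n+1}$.

Fix $\theta<\theta_1<1$. The $g_n''$ are uniformly bounded on $D(x_{n+1},r/2)$. So, for small $r_1$, the discs $D_n=D(x_n,r_1\alpha_n)$ satisfy
$$|g_n'|\le\theta_1\alpha_n/\alpha_{n+1}\quad\text{on }2D_{n+1}.\tag{6.2}$$
Put $\varepsilon=(1-\theta_1)r_1/2$. For $|a-a_0|\le\varepsilon$, the map
$$g_{n,a}(u)=g_n(u-a+a_0)$$
is an inverse branch of $F_a$ sending $D_{n+1}$ into $D_n$. Put $H_{n,a}=g_{0,a}\circ\dots\circ g_{n-1,a}$. By (6.2), the nested sets $H_{n,a}(D_n)$ have diameter at most $C\theta_1^n$.

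These sets shrink to a point $\xi(a)$, which depends holomorphically on $a$ and has bounded $F_a$-orbit. We have $\xi(a_0)=a_0$. Also $\xi(a)\not\equiv a$, since otherwise $a_0$ would be interior to $\mathcal M$.

*Step 2: a chain of paths.* Apply Lemma 3.2 with $T$ so large that $T^{-1/3}<\varepsilon$ and every point of $X'$ is within distance $\varepsilon$ of $E_T$. For each $M$, pick $w_M^M\in E_t\cap D_M$. For $n=M-1,\dots,0$, let $w_n^M\in E_t$ be the endpoint of the link of $g_n(w_{n+1}^M)$. This link lies in $\frac{1+\theta_1}2D_n$.

Along a diagonal subsequence, $w_n^M\to w_n\in E_t\cap D_n$ for every $n$. Put $O=\{d<2t+1\}$, which is relatively compact in $A$. The open set $D_n\cap F^{-1}(O)$ contains $w_n$, the point $g_n(w_{n+1})$, and all the links at level $n$. Adding two short segments to one of these links gives a path $\gamma_n$ in this set from $w_n$ to $g_n(w_{n+1})$.

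*Step 3: moving the chain.* Choose $0<\delta<\varepsilon$ such that $\overline O+\zeta\subset A_a$ whenever $|\zeta|\le\delta$ and $|a-a_0|\le\delta$. Since $F_a=F+a-a_0$, every $\gamma_n$ lies in $A_a$ for these $a$. Extend $\gamma_n$ by the arc
$$v\mapsto g_n\big(w_{n+1}-v(a-a_0)\big),\qquad0\le v\le1.$$
Its $F_a$-image is $w_{n+1}+(1-v)(a-a_0)$, which lies in $A_a$. We obtain a path $\gamma_{n,a}$ in $A_a\cap D_n$ from $w_n$ to $g_{n,a}(w_{n+1})$.

Concatenating the paths $H_{n,a}\circ\gamma_{n,a}$ gives a curve $\Gamma_a:[0,\infty)\to A_a$. The point $\Gamma_a(v)$ is jointly continuous in $(a,v)$ and holomorphic in $a$. It tends to $\xi(a)$ as $v\to\infty$, uniformly in $a$.

*Step 4: the parameter curve.* The function $\xi(a)-a$ has an isolated zero at $a_0$, of some order $k\ge1$. By Rouché's theorem, for large $v$ the equation $\Gamma_a(v)=a$ has exactly $k$ roots near $a_0$, counted with multiplicity. As an unordered tuple they vary continuously, and they tend to $a_0$ as $v\to\infty$.

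Over a real interval such roots admit a continuous selection $a(v)$ [Ka, II.5.2]. Since $a(v)\in A_{a(v)}$, this is a curve in $\mathcal S$ tending to $a_0$. ∎

**Proof of Corollary B.** By Lemma 2.1(ii), a boundary point of a shell component is a virtual center or has an indifferent cycle. It is accessible in either case. The free value is finite and omitted, so an $f_\lambda$-orbit that is bounded or tends to infinity cannot accumulate at it. Theorem A(a) then applies. ∎

## 7. Generic parameters and dimension

Write $e_\kappa(\zeta)=e^{\zeta+\kappa}$. Let $\mathcal N$ be any open disc that meets $\partial\mathcal M$ and misses $\mathcal M'\cup\{0\}$.

**Lemma 7.1.** There are $m\ge1$ and univalent maps $\kappa\mapsto a_j(\kappa)\in\mathcal N$, defined on discs exhausting $\mathbb C$, with the following property. In an affine coordinate $\zeta$ vanishing at the asymptotic value $a_j(\kappa)$, the map $F_{a_j(\kappa)}^{m+1}$ becomes a map $\Phi_{j,\kappa}$, holomorphic in $(\kappa,\zeta)$, and $\Phi_{j,\kappa}(\zeta)\to e_\kappa(\zeta)$ locally uniformly on $\mathbb C^2$.

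*Proof.* The disc $\mathcal N$ contains a virtual center $a_*$. Otherwise the functions $F_a^n(a)$, $n\ge1$, would omit $0,a,b$ on $\mathcal N$ and form a normal family. They tend to $\infty$ on $\mathcal N\cap\mathcal S$, so they would do so on all of $\mathcal N$, which is false.

Let $F_{a_*}^m(a_*)=0$. Near $a_*$ put $P(a)=(F_a^m)'(a)\ne0$ and $w=1/F_a^m(a)$. By Lemma 2.1(i) there is a univalent inverse branch $a=a(w)$ for large $w$ in the upper half-plane, and $a(w)\to a_*$ as $w\to\infty$.

Use the coordinate $\zeta$ given by $u=a+\zeta/(2P(a)w^2)$. For bounded $\zeta$,
$$F_a^m(u)=\frac1w+\frac\zeta{2w^2}+O(w^{-4}),\qquad\frac2{F_a^m(u)}=2w-\zeta+O(w^{-1}).$$
In this coordinate $F_a^{m+1}$ is therefore
$$\zeta\mapsto\frac{4P(a)w^2/\rho}{e^{2w-\zeta+O(1/w)}-1}.$$
Now take
$$w=\pi ij+\log j+\tfrac12\log\big(-4\pi^2P(a_*)/\rho\big)-\kappa/2$$
and let $j\to\infty$. ∎

**Proof of Theorem C(a).** Let $U_n$ be the union of all good domains of diameter less than $1/n$, and put
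$$\mathcal G=(\partial\mathcal M\setminus\{0\})\cap\bigcap_nU_n.$$
This is a $G_\delta$ set. By Theorem A(b) and Proposition 5.1, it contains all parameters in $\mathcal M\setminus\{0\}$ with an irrationally indifferent cycle.

These parameters are dense in $\partial\mathcal M$. Indeed, let $|\nu|=1$, with $\nu$ not a root of unity. At $\kappa=\log\nu-\nu$, the map $e_\kappa$ has a fixed point of multiplier $\nu$, and this multiplier is nonconstant in $\kappa$. By Hurwitz's theorem some $\Phi_{j,\kappa}$ has a fixed point of multiplier $\nu$. So $\mathcal N$ contains such a parameter.

Let $a\in\mathcal G$. Choose good domains $W_n\ni a$ shrinking to $a$, with $\overline{W_{n+1}}\subset W_n$ and $W_1$ small. Since $\mathcal S$ is connected, every component of $\overline{W_n}\cap\mathcal S$ meets $\partial W_n$. So there are finitely many components, and at least one has $a$ in its closure.

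By König's lemma there is a nested sequence of such components, one for each $n$. They are path connected. Choose a point in each, and join consecutive points inside the larger component. This gives a curve in $\mathcal S$ tending to $a$.

Likewise, since $\mathcal M$ is closed and connected, every component of $\overline{W_n}\cap\mathcal M$ meets $\partial W_n$. So there are finitely many of them, and the one containing $a$ is a connected neighborhood of $a$ in $\mathcal M$. ∎

A *hyperbolic set* is a compact forward invariant set on which some iterate is uniformly expanding. For Theorem C(b) we use four known results.

* **(R)** For a transcendental entire map, the supremum of the dimensions of hyperbolic sets equals the dimension of the radial Julia set [Re]. The latter consists of the Julia points for which discs of a fixed spherical radius about infinitely many orbit points pull back univalently along the orbit.
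* **(EL)** The escaping set of an exponential map has area zero [EL].
* **(S1)** A hyperbolic set $\Xi$ persists under uniformly small holomorphic perturbations of the map near $\Xi$. The conjugacies depend continuously on the map, and holomorphically on parameters. They are bi-Hölder, with exponents tending to $1$ as the perturbation tends to $0$. See [Sh, §§1, 3]; the statement is local.
* **(S2)** Let $h_\kappa$ be a holomorphic motion of $\Xi$ over a disc, with base point $\kappa_*$. Let $v$ be holomorphic, with $v(\kappa_*)=x\in\Xi$ and $v(\kappa)\not\equiv h_\kappa(x)$. Then [Sh, Lemma 3.2]
$$\dim_H\{\kappa:v(\kappa)\in h_\kappa(\Xi)\}\ge\lim_{r\to0}\dim_H(\Xi\cap D(x,r)).$$

**Proof of Theorem C(b).** Let $e^{\kappa_0}=2\pi i$. The map $e_{\kappa_0}$ sends its singular value $0$ to the repelling fixed point $2\pi i$, so its Julia set is $\mathbb C$. An orbit that neither escapes nor lands on $2\pi i$ has a finite accumulation point outside $\{0,2\pi i\}$, and is therefore radial.

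Fix $\varepsilon>0$. By (EL) and (R), $e_{\kappa_0}$ has a hyperbolic set $\Xi$ of dimension greater than $2-\varepsilon$. By countable stability of dimension, there is $x\in\Xi\setminus\{0\}$ all of whose neighborhoods in $\Xi$ have dimension greater than $2-\varepsilon$.

Take a small disc $B$ about $\kappa_0$, and let $j$ be large. For $\kappa\in B$, (S1) gives conjugacies $h_\kappa$ for $e_\kappa$ and $h_{j,\kappa}$ for $\Phi_{j,\kappa}$. We may assume that they lower dimensions by at most $\varepsilon$ and that $h_\kappa(x)\ne0$. Also $h_{j,\kappa}(x)\to h_\kappa(x)$ locally uniformly on $B$.

The family $\kappa\mapsto e_\kappa^n(0)$ is not normal on $B$. Otherwise, for all $\kappa$ near $\kappa_0$, the orbit of $e^\kappa$ would stay near the repelling fixed point forever, and $e^\kappa$ would be fixed. But this requires $e^\kappa\in2\pi i\mathbb Z$.

For $n\ge1$ these functions omit $0$ and $\infty$. By Montel's theorem, some function $e_\kappa^n(0)-h_\kappa(x)$ has a zero in $B$. It is not identically zero, since otherwise the family would be bounded. By Hurwitz's theorem we can fix a large $j$ such that $\Phi_{j,\kappa}^n(0)-h_{j,\kappa}(x)$ has an isolated zero $\kappa_*\in B$. By (S2), the set
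$$\mathcal P=\{\kappa\in B:\Phi_{j,\kappa}^n(0)\in h_{j,\kappa}(\Xi)\}$$
has dimension at least $2-2\varepsilon$.

Let $\kappa'\in\mathcal P$ and $a'=a_j(\kappa')$, and write $\Phi_{j,\kappa'}^n(0)=h_{j,\kappa'}(x')$ with $x'\in\Xi$. The orbit of $a'$ under $F_{a'}$ stays in a compact subset of $\mathbb C^*$. So $a'\in\mathcal M$, and $a'$ is non-recurrent because it is an omitted value.

Suppose $a'$ were interior to $\mathcal M$. By Lemma 2.1(iv) there are no virtual centers nearby. So the functions $F_a^k(a)$ are holomorphic and uniformly bounded near $a'$, hence equicontinuous. Expansion on the hyperbolic set then forces $\Phi_{j,\kappa}^n(0)=h_{j,\kappa}(x')$ for $\kappa$ near $\kappa'$, and so on all of $B$. Evaluating at $\kappa_*$ gives $x'=x$, which contradicts the fact that $\kappa_*$ is an isolated zero.

Hence $a_j(\mathcal P)\subset\mathcal N\cap\partial\mathcal S$, and all its points are accessible by Theorem A(a). Since $a_j$ is univalent, this set has dimension at least $2-2\varepsilon$. Let $\varepsilon\to0$. ∎

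## References

[ABF] M. Astorg, A. M. Benini, N. Fagella, *A universal model for the bifurcations of asymptotic values*, arXiv:2603.15466.

[Be] A. M. Benini, *Expansivity properties and rigidity for non-recurrent exponential maps*, Nonlinearity 28 (2015).

[BL] A. M. Benini, M. Lyubich, *Repelling periodic points and landing of rays for post-singularly bounded exponential maps*, Ann. Inst. Fourier 64 (2014).

[Ber] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993).

[CJK1] T. Chen, Y. Jiang, L. Keen, *Accessible boundary points in the shift locus of a family of meromorphic functions with two finite asymptotic values*, Arnold Math. J. 8 (2022); arXiv:2001.11454.

[CJK2] T. Chen, Y. Jiang, L. Keen, *Slices of parameter space for meromorphic maps with two asymptotic values*, Ergodic Theory Dynam. Systems 43 (2023); arXiv:1908.06028.

[CJK3] T. Chen, Y. Jiang, L. Keen, *Transversality at virtual centers*, arXiv:2610.28433.

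[EL] A. Eremenko, M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992).

[FK] N. Fagella, L. Keen, *Stable components in the parameter plane of transcendental functions of finite type*, J. Geom. Anal. 31 (2021).

[H] J. H. Hubbard, *Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz*, in Topological Methods in Modern Mathematics, Publish or Perish, 1993.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[Pr] F. Przytycki, *Accessibility of typical points for invariant measures of positive Lyapunov exponents for iterations of holomorphic maps*, Fund. Math. 144 (1994).

[Re] L. Rempe, *Hyperbolic dimension and radial Julia sets of transcendental functions*, Proc. Amer. Math. Soc. 137 (2009).

[Sh] M. Shishikura, *The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets*, Ann. of Math. 147 (1998).

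[ST] M. Shishikura, Tan Lei, *An alternative proof of Mañé's theorem on non-expanding Julia sets*, in The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.
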